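\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title[Sobolev regularity for Monge--Amp\`ere type equations]{A short proof of Sobolev regularity\\ for Monge--Amp\`ere type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $W^{2,1+\kappa}_{\rm loc}$ regularity theorem of De~Philippis and Figalli for Monge--Amp\`ere type equations, in which the cost satisfies the weak Ma--Trudinger--Wang condition and the right hand side lies between $\lambda$ and $1/\lambda$. A single contact set argument replaces the normalization of sections, the Vitali covering and the approximation by smooth solutions. It gives the exponent $\kappa=\lambda^2/C(n)$ for every such cost.
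\end{abstract}

\maketitle

\section{Introduction}

This note concerns the second derivatives of weak solutions to
\begin{equation}\label{eq:MA}
\det\big(D^2u-\A(x,Du)\big)=f\qquad\text{in }\Omega\subset\R^n,
\end{equation}
when nothing is known about $f$ except positive upper and lower bounds. The matrix $\A$ comes from a cost function $c$ through
\[
\A\big(x,-D_xc(x,y)\big):=-D_{xx}c(x,y),
\]
so that \eqref{eq:MA} is the equation for the potential of an optimal transport map. The cost $c=-x\cdot y$ gives the classical Monge--Amp\`ere equation.

The regularity theory for \eqref{eq:MA} rests on the Ma--Trudinger--Wang condition \cite{MTW,Loe}, which is {\bf (C1)} below. Under this condition, Figalli, Kim and McCann \cite{FKM} obtained strict $c$-convexity and $C^{1,\alpha}$ regularity. For $\A\equiv0$, De~Philippis and Figalli \cite{DF1} proved $W^{2,1}_{\rm loc}$ regularity, which was raised to $W^{2,1+\kappa}_{\rm loc}$ in \cite{DFS,Sch}. They then treated general costs in \cite{DF2}, by estimating the Hessian in normalized sections and summing over a covering. The same scheme is used near the boundary in \cite{SY,HL}. More recently, the optimal exponent for $\A\equiv0$ in the plane was found in \cite{LYYZ}, and a $W^{2,1+\kappa}$ estimate for the $2$-Hessian equation was derived in \cite{Lyu} from an auxiliary Dirichlet problem.

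Our purpose is to give a simpler proof of the theorem of \cite{DF2}, whose setting we now recall. Let $X,Y\subset\R^n$ be open and let $u:X\to\R$ be $c$-convex:
\[
u(x)=\max_{y\in\overline Y}\{-c(x,y)+\psi(y)\}
\]
for some function $\psi$. We write $\partial^cu(x)$ for the set of maximizers. Suppose that $\bar y\in Y$ belongs to $\partial^cu(x)$ for exactly one $x\in X$, and set
\[
\Omega:=\{x\in X:\ u(x)<-c(x,\bar y)+\psi(\bar y)+\delta\}.
\]
Here $\delta>0$ is so small that $\Omega\subset\subset X$ and $\partial^cu(\Omega)$ lies in an open set $\OO\subset\subset Y$. In particular $u=-c(\cdot,\bar y)+{\rm const}$ on $\partial\Omega$. Following \cite{DF2}, we call $u$ an Alexandrov solution of \eqref{eq:MA} if $|\partial^cu(E)|=\int_Ef$ for all Borel sets $E\subset\Omega$. The hypotheses on the cost are:
\begin{itemize}
\item[{\bf (C0)}] $c\in C^3(\overline\Omega\times\overline\OO)$, and $D_{xxyy}c$ and $\log|\det D_{xy}c|$ are bounded on this set.
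\item[{\bf (C1)}] $D_{p_kp_\ell}\A_{ij}(x,p)\,\xi_i\xi_j\eta_k\eta_\ell\ge0$ whenever $x\in\Omega$, $p\in-D_xc(x,\OO)$ and $\xi\cdot\eta=0$.
\item[{\bf (C2)}] For $x\in\Omega$ and $y\in\OO$, the maps $-D_xc(x,\cdot)$ on $\OO$ and $-D_yc(\cdot,y)$ on $\Omega$ are diffeomorphisms onto their images.
\end{itemize}

\begin{theorem}\label{thm:main}
In this setting, suppose that {\bf (C0)}--{\bf (C2)} hold and that $u$ is an Alexandrov solution of \eqref{eq:MA} with $0<\lambda\le f\le1/\lambda$. Then $u\in W^{2,1+\kappa}_{\rm loc}(\Omega)$ for $\kappa=\lambda^2/C(n)$.
\end{theorem}

This is \cite[Theorem 1.1]{DF2}, with the additional information on $\kappa$. The two proofs start from the same qualitative result of \cite{FKM}: $u$ is strictly $c$-convex and $C^1$. The proof in \cite{DF2} goes on to use the convexity of sections in adapted coordinates, John's lemma, volume, gradient and diameter estimates for sections, the engulfing property, a Vitali covering, and the $C^{2,\alpha}$ theory of \cite{LTW} for the reduction to smooth solutions. Our argument uses none of these further tools.

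Here is an outline, ignoring a cutoff. Let $T$ be the transport map, let $L(x):=\sup_{x'}|T(x)-T(x')|/|x-x'|$, and let $g$ be the trace of $D^2u-\A(x,Du)$. We show that
\[
\frac1{t}\int_{\{L>t\}}g\ \lesssim\ |\{L>t\}|\ \lesssim\ |\{g\gtrsim t\}|.
\]
Since $g\lesssim L$, an integration in $t$ finishes the proof. The first inequality is one-dimensional and does not use the equation. For the second, we push $u$ down on $\{L>t\}$ by explicit bumps, and we lower the $c$-supports of $u$ at the points of this set until they support the new function. The bumps force $g\gtrsim t$ at the contact points, and the area formula shows that there are many such points.

Several ingredients are borrowed. The final integration is that of Gehring \cite{Geh} and Coifman--Fefferman \cite{CF}, and level set inequalities of this kind are also the goal in \cite{DF1,DFS,DF2}. The contact set argument is of Alexandrov--Bakelman--Pucci type, as in \cite{Sav}. The idea of avoiding a covering by sliding test functions from the whole bad set at once is taken from Mooney's work \cite{Moo} on uniformly elliptic equations. Lemma~\ref{lem:MTW} is a form of {\bf (C1)} familiar from proofs of Loeper's maximum principle (compare \cite{KM} and \cite[Chapter 12]{Vil}). Our cutoff is modeled on Pogorelov's, and Lemma~\ref{lem:lines} is a version of the rising sun lemma.

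\section{Notation and preliminary results}

The only input from the regularity theory of \eqref{eq:MA} is the following.

\begin{proposition}[{\cite[Remark 7.2 and Theorem 8.2]{FKM}}]\label{prop:FKM}
Under the assumptions of Theorem~\ref{thm:main}, $u\in C^1(\Omega)$ and $u$ is strictly $c$-convex in $\Omega$, so that the sets $\partial^cu(x)$, $x\in\Omega$, are pairwise disjoint.
\end{proposition}

We quote this in the local form used in \cite{DF2}. (The paper \cite{FKM} is written for $C^4$ costs on $c$-convex domains; see \cite{GK} for $C^3$ costs.) The boundary condition plays no further role: what follows applies to any strictly $c$-convex $C^1$ Alexandrov solution.

We also use two classical theorems.
\begin{itemize}
\item \emph{Alexandrov's theorem} \cite[Theorem 14.25]{Vil}. If $v$ is locally semiconvex, then for a.e.\ $y$ there is a symmetric matrix $D^2v(y)$ such that $q=Dv(y)+D^2v(y)(y'-y)+o(|y'-y|)$ as $y'\to y$, uniformly over the subgradients $q\in\partial v(y')$.
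\item \emph{The area formula} \cite[3.1.8 and 3.2.3]{Fed}. If $F\subset\R^n$ is measurable and $Z:F\to\R^n$ is injective and approximately differentiable a.e., then $\int_F|\det DZ|$ is at most the outer measure of $Z(F)$.
\end{itemize}

By Proposition~\ref{prop:FKM} and {\bf (C2)}, $\partial^cu(x)=\{T(x)\}$ for a continuous injective map $T:\Omega\to\OO$, and $Du(x)=-D_xc(x,T(x))$. For $y\in\OO$ we set
\begin{equation}\label{eq:a}
a_y(x):=u(x)+c(x,y)-\psi(y),\qquad\text{so that}\quad Da_y(x)=D_xc(x,y)-D_xc(x,T(x)).
\end{equation}
Then $a_y(x)\ge0$, with equality if and only if $y=T(x)$. Since $u$ is locally semiconvex, the matrix
\[
W(x):=D^2u(x)-\A(x,Du(x))=D^2a_y(x)\big|_{y=T(x)}
\]
exists and is nonnegative for a.e.\ $x$. All Hessians below are pointwise ones.

It is enough to prove Theorem~\ref{thm:main} near a given point of $\Omega$, which we take as the origin. Write $P:=(-c_{x_iy_j})_{ij}$. After a linear change of the variable $y$ we have $P(0,T(0))=\Id$. This change preserves $\A$ and multiplies $|T(E)|$ by a constant, so
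\begin{equation}\label{eq:meas}
\lambda_1|E|\le|T(E)|\le\lambda_2|E|\quad\text{for Borel }E\subset\Omega,\qquad\lambda_2/\lambda_1=\lambda^{-2}.
\end{equation}
Choose an open ball $V\subset\subset\OO$ centered at $T(0)$ and a ball $B_r=B(0,r)\subset\subset\Omega$ such that $T(\overline B_r)\subset V$ and $|P-\Id|\le1/2$ on $\overline B_r\times V$, in the operator norm. Then
\begin{equation}\label{eq:bilip}
\tfrac12|y-y'|\le|D_xc(x,y)-D_xc(x,y')|\le\tfrac32|y-y'|\qquad\text{for }x\in\overline B_r,\ y,y'\in V.
\end{equation}
From now on, condition {\bf (C1)} is used only through the next lemma.

\begin{lemma}\label{lem:MTW}
There is a constant $M$ such that the following holds for all small $r$. Given $x\in B_r$ and a unit vector $\xi$, there is a smooth curve $\gamma$ with $\gamma(0)=x$, $\gamma'(0)=\xi$, $|\gamma''(0)|\le M$ such that, for every $y\in T(B_r)$, the function $a(\tau):=c(\gamma(\tau),y)-c(\gamma(\tau),T(x))$ satisfies
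\[
a''(0)\le\tfrac1{27}|a'(0)|.
\]
\end{lemma}

\begin{proof}
Let $\phi(p):=\A(x,p)\xi\cdot\xi$. By {\bf (C0)}, there is $M$ such that $|D\phi|,|D^2\phi|\le M$ for $(x,p)$ in a fixed ball around $(0,Du(0))$. Put $p:=Du(x)$ and $\eta:=-D_xc(x,y)-p$. For small $r$, both $(x,p)$ and $(x,p+\eta)$ lie in that ball, and $M|\eta|\le1/27$.

If $\eta^\perp$ is the projection of $\eta$ on $\xi^\perp$, then {\bf (C1)} gives
\[
D^2\phi\,\eta\cdot\eta\ge D^2\phi\,(\eta-\eta^\perp)\cdot(\eta+\eta^\perp)\ge-2M|\eta|\,|\xi\cdot\eta|.
\]
Take $\gamma(\tau):=x+\tau\xi-\frac12\tau^2D\phi(p)$, which does not depend on $y$. Then $a'(0)=-\xi\cdot\eta$, and by Taylor's formula\footnote{If $D^2\phi$ exists only a.e., the resulting inequality for $\phi$ holds for a.e.\ $(x,p,\eta)$, hence for all by continuity.}
\[
a''(0)=\phi(p)+D\phi(p)\cdot\eta-\phi(p+\eta)\le M|\eta|\,|\xi\cdot\eta|.\qedhere
\]
\end{proof}

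Fix such an $r$ with $r(M+1)\le1/8$. Since $T$ is injective, $H:=\min_{\partial B_r}a_{T(0)}$ is positive. Our cutoff is
\[
\zeta:=e^{-b}+|x|^2-\tfrac12,\qquad b:=a_{T(0)}/H,\qquad U:=\{x\in B_r:\ \zeta(x)>0\}.
\]
We have $\zeta\le3/4$ in $B_r$, $\zeta(0)=1/2$ and $\zeta<0$ on $\partial B_r$. Thus $0\in U\subset\subset B_r$ and $\zeta=0$ on $\partial U$.

In the sequel, $C$ and $t_0$ denote large constants depending only on $n,\lambda,c,V,r,H$. Note that $|D\zeta|\le C$ by \eqref{eq:a}. These constants will not affect $\kappa$.

\section{$W^{2,1+\kappa}$ estimates}

For $x\in U$ define
\[
L(x):=\zeta(x)\sup_{x'\in B_r\setminus\{x\}}\frac{|T(x')-T(x)|}{|x'-x|},\qquad g(x):=\zeta(x)\tr W(x).
\]
The sets $\{L>t\}\subset U$ are open because $T$ is continuous. By \eqref{eq:a} and \eqref{eq:bilip},
\begin{equation}\label{eq:gL}
0\le g\le2nL\qquad\text{a.e.\ in }U.
\end{equation}

\begin{theorem}\label{thm:loc}
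For $\kappa=\lambda^2/C(n)$ we have $\int_UL^{1+\kappa}\le C$.
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, the difference quotients of $Du=-D_xc(\cdot,T)$ are bounded pointwise by $C+2L/\zeta$, so $Du\in W^{1,1+\kappa}_{\rm loc}(U)$.

For $t\ge t_0$ and distinct points $y_1,y_2\in T(B_r)$, we define on $U$ the \emph{bump}
\begin{equation}\label{eq:bump}
G:=\sigma\big(1-\log(1+s_1)-\log(1+s_2)\big),\qquad\sigma:=\frac{|y_1-y_2|^2}{t}\,\zeta,\qquad s_i:=\frac{a_{y_i}}{\sigma}.
\end{equation}
The first lemma says that, at a critical point where $G>0$, the Hessian of $a_y-G$ is a bounded multiple of $W$ minus a large nonnegative matrix. We state it in a form that makes sense for $u\in C^1$.

\begin{lemma}\label{lem:bump}
Let $y\in T(B_r)$, and let $x\in U$ be a critical point of $h:=a_y-G$ with $G(x)>0$. Then there are $\mu\in[1,4]$ and a symmetric matrix $Q\ge0$ with $\zeta(x)\tr Q\ge t/432$ such that
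\begin{equation}\label{eq:exp}
Dh(x')=\mu\,Da_{T(x)}(x')-Q(x'-x)+o(|x'-x|)\qquad\text{as }x'\to x.
\end{equation}
\end{lemma}

\begin{proof}
By its definition, $h=\Phi(\cdot,u)$ for a function $\Phi$ of class $C^2$ near $(x,u(x))$. Let $m:=-c(\cdot,T(x))+\psi(T(x))$ be the $c$-support of $u$ at $x$. The difference $u-m=a_{T(x)}$ is $o(|x'-x|)$ and its gradient is $o(1)$. So the chain rule gives \eqref{eq:exp} with
\[
\mu:=\partial_u\Phi(x,u(x)),\qquad Q:=-D^2[\Phi(\cdot,m)](x).
\]

Write $a_i:=a_{y_i}$ and $d:=|y_1-y_2|$. The partial derivatives of $h$ with respect to $a_y$, $a_i$ and $\sigma$ are $1$, $\theta_i$ and $-\nu$, where
\[
\theta_i:=\frac1{1+s_i},\qquad\nu:=1-\sum_{i=1}^2\big(\log(1+s_i)-\theta_is_i\big).
\]
At $x$ we have $s_i\ge0$ and $\sum\log(1+s_i)<1$. Hence $s_i\le2$ and $\frac13\le\theta_i\le1$. Since $\frac13\log(1+s_i)\le\theta_is_i\le\log(1+s_i)$, also $\frac13\le\nu\le1$. Therefore, for $t\ge t_0$,
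\[
\mu=1+\theta_1+\theta_2+\nu\,\frac{d^2e^{-b}}{tH}\in[1,4].
\]

To estimate $Q$, \emph{replace $u$ by $m$} in the definitions of $a_y,a_i,b,\zeta,\sigma,s_i,h$. This does not change their values or gradients at $x$. Fix a unit vector $\xi$, and let primes denote derivatives at $\tau=0$ along the curve of Lemma~\ref{lem:MTW}. Each of $a_y,a_1,a_2,b$ then satisfies $a''\le|a'|/27$. In particular,
\[
\zeta''-|\zeta'|\ge e^{-b}\big((b')^2-2|b'|\big)+2-2r(M+1)\ge\tfrac34\ge\zeta,
\]
so $\sigma''\ge\sigma+|\sigma'|$. Differentiating $h$, we find
\begin{align*}
0=h'&=a_y'+\sum\theta_ia_i'-\nu\sigma',\\
-Q\xi\cdot\xi=h''&=a_y''+\sum\theta_ia_i''-\nu\sigma''-\sigma\sum\theta_i^2(s_i')^2\\
&\le\frac1{27}\Big(|a_y'|+\sum|a_i'|\Big)-\frac{\sigma+|\sigma'|}3-\frac\sigma9\sum(s_i')^2.
\end{align*}
The first line and the identity $a_i'=\sigma s_i'+s_i\sigma'$ give
\[
|a_y'|+\sum|a_i'|\le|\sigma'|+2\sum|a_i'|\le9|\sigma'|+2\sigma\sum|s_i'|\le9|\sigma'|+2\sigma+\sigma\sum(s_i')^2.
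\]
Consequently
\[
Q\xi\cdot\xi\ge\frac{2\sigma}{27}\sum(s_i')^2\ge\frac\sigma{27}\big(\xi\cdot D(s_1-s_2)\big)^2\ge0.
\]
Finally, by \eqref{eq:a} and \eqref{eq:bilip}, for $t\ge t_0$ we have
\[
\sigma|D(s_1-s_2)|=|Da_1-Da_2-(s_1-s_2)D\sigma|\ge\frac d2-\frac{Cd^2}t\ge\frac d4.
\]
Thus $\tr Q\ge d^2/(432\,\sigma)=t/(432\,\zeta)$.
\end{proof}

\begin{lemma}\label{lem:contact}
For $t\ge t_0$ we have $|\{L>t\}|\le12^n\lambda^{-2}\,|\{g>2^{-11}t\}|$.
\end{lemma}

\begin{proof}
It suffices to bound the measure of a compact set $E\subset\{L>t\}$.

\smallskip
\emph{Step 1: the contact set.} If $x_1\in E$, there is $x_2\in B_r$ such that $\zeta(x_1)|y_1-y_2|>t|x_1-x_2|$, where $y_i:=T(x_i)$. For the bump \eqref{eq:bump} of this pair, $a_{y_1}(x_1)=0$ and
\begin{align*}
a_{y_2}(x_1)\le a_{y_2}(x_1)+a_{y_1}(x_2)&=c(x_1,y_2)+c(x_2,y_1)-c(x_1,y_1)-c(x_2,y_2)\\
&\le\tfrac32|x_1-x_2|\,|y_1-y_2|\le\tfrac32\sigma(x_1).
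\end{align*}
As $\log\frac52<1$, we get $G(x_1)>0$. By compactness there are finitely many bumps $G_j$ such that
\[
\Gamma:=\max_j\,(G_j)_+>0\qquad\text{on }E.
\]
Since $\Gamma\le C\zeta$, setting $\Gamma=0$ outside $U$ makes it continuous on $\overline B_r$.

For each $y\in V$ choose a minimum point $S(y)$ of $a_y-\Gamma$ in $\overline B_r$. Let $K$ be the compact set of all minimum points of the functions $a_y-\Gamma$ with $y\in T(E)$. For such $y$ the minimum is negative, as one sees by evaluating at $T^{-1}(y)$. Since $a_y\ge0$, it follows that $\Gamma>0$ on $K$, and so $K\subset U$.

Let $x\in K$, and pick $j$ with $G_j(x)=\Gamma(x)$. If $x$ minimizes $a_y-\Gamma$ with $y\in T(E)$, then it also minimizes $h=a_y-G_j$ in $U$, and Lemma~\ref{lem:bump} applies. This has two consequences. First, by {\bf (C2)} the equation $Da_y(x)=DG_j(x)$ determines $y$, so $S$ is injective on $T(E)$. Second, if $W(x)$ exists, then $0\le D^2h(x)=\mu W(x)-Q$. Hence
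\begin{equation}\label{eq:large}
g\ge\frac t{4\cdot432}>2^{-11}t\qquad\text{a.e.\ in }K.
\end{equation}

\smallskip
\emph{Step 2: the measure of the contact set.} The map $Z:=T\circ S$ sends $T(E)$ injectively into $T(K)$. We bound its Jacobian from below.

The function $v(y):=\max_{\overline B_r}(\Gamma-u-c(\cdot,y))$ is semiconvex in $V$. For each $y\in V$, the function $v+c(S(y),\cdot)$ is minimal at $y$, so $-D_yc(S(y),y)\in\partial v(y)$. By Alexandrov's theorem and {\bf (C2)}, $S$ is differentiable at a.e.\ $y$, and with $x=S(y)$ the matrix
\[
P(x,y)^{\top}DS(y)=D^2v(y)+D_{yy}c(x,y)
\]
is symmetric and nonnegative. Equivalently, $DS(y)=R\,P(x,y)$ with $R$ symmetric and nonnegative.

The sets $F_j:=\{y\in T(E):G_j(S(y))=\Gamma(S(y))\}$ cover $T(E)$, and they are measurable since $S$ is continuous a.e. Let $y\in F_j$ be a point as above, and let $y'\to y$ within $F_j$. We use \eqref{eq:exp} for $h=a_y-G_j$, with $x=S(y)$ and $x'=S(y')$. Since $DG_j(x')=Da_{y'}(x')$ and $Z(y')\to Z(y)$, formula \eqref{eq:a} gives
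\begin{align*}
Dh(x')&=D_xc(x',y)-D_xc(x',y')=\big(P(x,y)+o(1)\big)(y'-y),\\
Da_{T(x)}(x')&=D_xc(x',Z(y))-D_xc(x',Z(y'))=\big(P(x,Z(y))+o(1)\big)\big(Z(y')-Z(y)\big).
\end{align*}
Thus $Z$ is differentiable at $y$ along $F_j$, with
\[
\mu\,P(x,Z(y))\,DZ(y)=P(x,y)+Q\,DS(y)=(\Id+QR)\,P(x,y).
\]
At density points of $F_j$ this is an approximate differential. Now $\det(\Id+QR)\ge1$ because $Q,R\ge0$. Moreover $\mu\le4$ and $2^{-n}\le|\det P|\le(3/2)^n$. So $|\det DZ|\ge12^{-n}$ a.e.\ in $T(E)$. By \eqref{eq:meas} and the area formula,
\[
\lambda_1|E|\le|T(E)|\le12^n|T(K)|\le12^n\lambda_2|K|.
\]
Together with \eqref{eq:large}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lines}
We have $\int_Ug\le C$, and $\int_{\{L>t\}}g\le2nt\,|\{L>t\}|$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
On lines parallel to $e_i$, the function $\partial_iu+C\,x\cdot e_i$ is nondecreasing in $\overline B_r$. Hence, for a.e.\ such line and each segment $I=[x_1,x_2]\subset\overline B_r$ of length $\ell$ on it, \eqref{eq:bilip} gives
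\begin{equation}\label{eq:line}
\int_IW_{ii}\le|Du(x_1)-Du(x_2)|+C\ell\le\tfrac32|T(x_1)-T(x_2)|+C\ell.
\end{equation}
The first claim follows by Fubini's theorem.

Now let $(x_1,x_2)$ be a connected component of the intersection of the line with the open set $\{L>t\}$. Either $x_1\in\partial U$, so that $\zeta(x_1)=0$, or $L(x_1)\le t$. In both cases $\zeta(x_1)|T(x_1)-T(x_2)|\le t\ell$. Since $W_{ii}\ge0$ and $\zeta\le\zeta(x_1)+C\ell$ on $I$, \eqref{eq:line} yields
\[
\int_I\zeta W_{ii}\le\tfrac32t\ell+C\ell\le2t\ell.
\]
Sum over the components, integrate over the lines, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By \eqref{eq:gL} and Lemmas~\ref{lem:lines} and~\ref{lem:contact}, there is $N=N(n)\ge1$ such that
\[
\int_{\{g>t\}}g\le\int_{\{2nL>t\}}g\le t\,|\{2nL>t\}|\le N\lambda^{-2}\,t\,|\{Ng>t\}|\qquad\text{for }t\ge2nt_0.
\]
Let $\kappa:=\lambda^2/(2N^3)\le1$ and $g_k:=\min\{g,k\}$. Then
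\begin{align*}
\int_Ug\,g_k^\kappa&=\kappa\int_0^kt^{\kappa-1}\Big(\int_{\{g>t\}}g\Big)dt\\
&\le(2nt_0)^\kappa\int_Ug+\kappa N\lambda^{-2}\int_0^kt^\kappa\,|\{Ng>t\}|\,dt\\
&\le C+\kappa N\lambda^{-2}\int_U(Ng_k)^{1+\kappa}\le C+\frac12\int_Ug\,g_k^\kappa.
\end{align*}
The last integral is finite because $g\in L^1(U)$, so it can be absorbed. Letting $k\to\infty$ gives $\int_Ug^{1+\kappa}\le C$. Finally, multiplying the inequality of Lemma~\ref{lem:contact} by $t^\kappa$ and integrating over $t\ge t_0$, we obtain
\[
\int_UL^{1+\kappa}\le C+C\int_Ug^{1+\kappa}\le C.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF} R.~R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

\bibitem{DF1} G. De Philippis and A. Figalli, \emph{$W^{2,1}$ regularity for solutions of the Monge--Amp\`ere equation}, Invent. Math. 192 (2013), 55--69.

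\bibitem{DF2} G. De Philippis and A. Figalli, \emph{Sobolev regularity for Monge--Amp\`ere type equations}, SIAM J. Math. Anal. 45 (2013), 1812--1824; arXiv:1211.2341.

\bibitem{DFS} G. De Philippis, A. Figalli and O. Savin, \emph{A note on interior $W^{2,1+\varepsilon}$ estimates for the Monge--Amp\`ere equation}, Math. Ann. 357 (2013), 11--22.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FKM} A. Figalli, Y.-H. Kim and R.~J. McCann, \emph{H\"older continuity and injectivity of optimal maps}, Arch. Ration. Mech. Anal. 209 (2013), 747--795; arXiv:1107.1014.

\bibitem{Geh} F.~W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973), 265--277.

\bibitem{GK} N. Guillen and J. Kitagawa, \emph{On the local geometry of maps with $c$-convex potentials}, Calc. Var. Partial Differential Equations 52 (2015), 345--387.

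\bibitem{HL} S. Hu and Y. Li, \emph{Global $W^{2,1+\epsilon}$ regularity for potentials of optimal transport of non-convex planar domains}, arXiv:2601.16707.

\bibitem{KM} Y.-H. Kim and R.~J. McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. 12 (2010), 1009--1040.

\bibitem{LTW} J. Liu, N.~S. Trudinger and X.-J. Wang, \emph{Interior $C^{2,\alpha}$ regularity for potential functions in optimal transportation}, Comm. Partial Differential Equations 35 (2010), 165--184.

\bibitem{Loe} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009), 241--283.

\bibitem{LYYZ} X. Lu, J. Yan, B. Yu and Y. Zhou, \emph{Sharp Hessian integrability for the planar Monge--Amp\`ere equation}, arXiv:2610.21956.

\bibitem{Lyu} Y. Lyu, \emph{$C^{1,\alpha}$ and $W^{2,1+\varepsilon}$ regularity for the $2$-Hessian equation}, arXiv:2610.35839.

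\bibitem{MTW} X.-N. Ma, N.~S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{Moo} C. Mooney, \emph{A proof of the Krylov--Safonov theorem without localization}, Comm. Partial Differential Equations 44 (2019), 681--690.

\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{SY} O. Savin and H. Yu, \emph{Global $W^{2,1+\varepsilon}$ estimates for Monge--Amp\`ere equation with natural boundary condition}, arXiv:1811.12531.

\bibitem{Sch} T. Schmidt, \emph{$W^{2,1+\varepsilon}$ estimates for the Monge--Amp\`ere equation}, Adv. Math. 240 (2013), 672--689.

\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
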